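\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Light maps of a product into a factor]{An elementary proof of the Pol--Re\'nska theorem on light maps of a product into a factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pol and Re\'nska proved that if $X$ and $Y$ are compacta of positive dimension and $X\times Y$ maps lightly into $X$, then $X$ contains a compactum of positive dimension without one-dimensional subsets. We give a short, self-contained proof. It consists of one application of the Hex lemma to a finite iterate of the map, followed by one diagonal argument. It uses no ordinals and quotes no theorem about infinite-dimensional spaces.
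\end{abstract}

\maketitle

\section{Introduction}

All spaces are separable metric, all maps are continuous, and finite products carry the maximum metric. A map between compacta is \emph{light} if it is not constant on any non-trivial continuum. A space is \emph{countable-dimensional} if it is a countable union of sets of dimension at most $0$.

\begin{theorem}[Pol and Re\'nska {\cite[Theorem 1.1]{PR}}]
Let $X$ and $Y$ be compacta of positive dimension, and let $h\colon X\times Y\to X$ be a light map. Then $X$ contains a compactum of positive dimension without one-dimensional subsets.
\end{theorem}

This result gave a negative answer to the question of Dud\'ak and Vejnar \cite{DV} whether a non-trivial countable-dimensional continuum can be homeomorphic to its square. When $X$ is the Hilbert cube and $Y=[0,1]$, it is Walsh's theorem \cite{Wa} that such compacta exist at all.

\subsection*{The known proof}
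To our knowledge, the only earlier proof is the one in \cite{PR}. By transfinite induction, it constructs for each $\alpha<\omega_1$ a compactum that maps lightly into $X$ and has a special map onto Smirnov's compactum $S_\alpha$. A parametrization of a hyperspace and the monotone-light factorization collect these into one compactum $Z$. Theorems of Holszty\'nski and Henderson yield essential maps onto all of Henderson's transfinite cubes, and a theorem of Pol then shows that $Z$ is strongly infinite-dimensional. The last step quotes another theorem of Pol \cite{Po86}: some countable-dimensional subset of $X$ meets all one-dimensional subsets of $X$.

\subsection*{The present proof}
We use none of these results. An \emph{$\eps$-family} in $X$ is a family of pairwise disjoint open subsets of $X$, each of diameter at most $\eps$. The Theorem follows at once from two propositions.

\begin{proposition}\label{P1}
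Under the hypotheses of the Theorem, there are $\eps_1,\eps_2,\ldots>0$ such that $X$ has no cover $\U_1\cup\U_2\cup\cdots$ in which each $\U_i$ is an $\eps_i$-family.
\end{proposition}

\begin{proposition}\label{P2}
Let $X$ be a non-empty compactum and let $\eps_1,\eps_2,\ldots>0$. There are $\eps_i$-families $\V_i$ such that every countable-dimensional subset of the compactum $K=X\setminus\bigcup_i\bigcup\V_i$ has dimension at most $0$.
\end{proposition}

What is new is the direct proof of Proposition~\ref{P1}, which says that $X$ fails Haver's property~C \cite{Ha}. This proof replaces the whole transfinite part of \cite{PR}, together with the theorems on essential maps. The idea is that the $n$th iterate of $h$ factors through the $i$th iterate whenever $n\ge i$. Hence a number $\eps_i$ obtained from the lightness of the $i$th iterate controls the $i$th coordinate in \emph{all} later iterates, and only finite products have to be considered.

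Proposition~\ref{P2} is known in substance from the work of Pol \cite{Po86,Po96} and Levin \cite{Le1,Le2}, which builds on \cite{Wa}, and the diagonal idea comes from these sources. We give a short complete proof, so that the present argument also covers the part that \cite{PR} obtains by citation.

\section{Standard tools}

A \emph{$\delta$-chain} is a finite sequence of points in which consecutive points are at distance at most $\delta$. We use three textbook facts; see \cite[\S\S1.4--1.5]{En} for the statements about dimension.

\begin{itemize}
\item[(A)] A compactum of positive dimension contains a non-trivial continuum. Any two points of a continuum are joined in it by a $\delta$-chain, for every $\delta>0$.
\item[(B)] If $L_k$ is a $(1/k)$-chain in a fixed compactum, $k=1,2,\ldots$, then a subsequence of the sets $L_k$ converges in the Hausdorff metric to a continuum.
\item[(C)] A one-dimensional space is a union of two zero-dimensional sets.
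\end{itemize}

The next two lemmas are also classical. We include their proofs for completeness.

\begin{lemma}[Hex lemma, see \cite{Ga}]\label{hex}
Colour each point of $\{0,\ldots,m\}^n$ with one of the colours $1,\ldots,n$. Then for some $i$ there is a $1$-chain of points of colour $i$ whose $i$th coordinate starts at $0$ and ends at $m$.
\end{lemma}

\begin{proof}
Let $[u,v]=[-\frac12,m+\frac12]$, and let $E_i\subset[u,v]^n$ be the union of the closed unit cubes centred at the points of colour $i$. If the lemma fails, then for each $i$ no component of $E_i$ meets both faces $x_i=u$ and $x_i=v$. As $E_i$ has finitely many components, there is a map $\varphi_i\colon[u,v]^n\to[u,v]$ equal to $v$ on the components that meet the face $x_i=u$, and equal to $u$ on the others. Then $\varphi_i(x)\ne x_i$ for $x\in E_i$. The sets $E_i$ cover $[u,v]^n$, so $(\varphi_1,\ldots,\varphi_n)$ has no fixed point, contrary to Brouwer's theorem.
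\end{proof}

\begin{lemma}\label{ext}
Let $G_1,G_2,\ldots$ be an open cover of $X$, and let $S\subset X$.
\begin{itemize}
\item[(a)] If the sets $P_j\subset S\cap G_j$ are pairwise disjoint and open in $S$, then there are pairwise disjoint open sets $V_j$ in $X$ with $P_j\subset V_j\subset G_j$.
\item[(b)] If $\dim S\le0$, then $S$ is covered by pairwise disjoint open sets $V_j\subset G_j$. In particular, $S$ is covered by an $\eps$-family for every $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $V_j=\{x\in G_j: d(x,P_j)<d(x,S\setminus P_j)\}$, where $d(x,\emptyset)=\infty$.

(b) Cover $S$ by a sequence of relatively clopen sets, each contained in some $G_j$, and remove from each its predecessors. Group the resulting sets into pairwise disjoint relatively open sets $P_j\subset G_j$, and apply (a).
\end{proof}

\section{Proof of Proposition \ref{P1}}

By (A), after restricting $h$ we may assume that $Y$ is a continuum containing two points $a\ne b$. Write $xy$ for $h(x,y)$, and evaluate longer products from left to right. Define
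\[
h_i\colon X\times Y^i\to X,\qquad h_i(x,y_1,\ldots,y_i)=x\,y_i\,y_{i-1}\cdots y_1 .
\]
Each $h_i$ is light. Indeed, $h_1=h$. If $h_{i+1}$ is constant on a continuum, then by induction so are $xy_{i+1},y_1,\ldots,y_i$, and hence so are $x$ and $y_{i+1}$.

For each $i$ choose $\eps_i>0$ with the following property:
\begin{itemize}
\item[$(*)$] if the coordinate $y_i$ starts at $a$ and ends at $b$ along an $\eps_i$-chain in $X\times Y^i$, then the image of this chain under $h_i$ has diameter greater than $\eps_i$.
\end{itemize}
If $(*)$ failed for each of the values $1/k$, then (B) would give a continuum on which $h_i$ is constant and $y_i$ takes both values $a$ and $b$. This contradicts lightness, so $\eps_i$ exists.

Suppose that $\eps_i$-families $\U_i$ together cover $X$. By compactness, $\U_1\cup\dots\cup\U_n$ covers $X$ for some $n$. Fix $x_0\in X$, and define $F\colon Y^n\to X$ and $g_i\colon Y^n\to X\times Y^i$, for $i\le n$, by
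\[
F(y)=x_0\,y_n\cdots y_1,\qquad g_i(y)=(x_0\,y_n\cdots y_{i+1},\ y_1,\ldots,y_i).
\]
Here the first entry of $g_n(y)$ is $x_0$. Then
\[
F=h_i\circ g_i\qquad\text{for every } i\le n .
\]
By the Lebesgue number lemma and uniform continuity, there is $\delta>0$ such that $F$ maps every closed $\delta$-ball into a member of $\U_1\cup\dots\cup\U_n$, and each $g_i$ takes $\delta$-chains to $\eps_i$-chains.

Take a $\delta$-chain $a=c_0,c_1,\ldots,c_m=b$ in $Y$. Give each $p\in\{0,\ldots,m\}^n$ a colour $i\le n$ such that $F$ maps the closed $\delta$-ball about $(c_{p_1},\ldots,c_{p_n})$ into a member of $\U_i$. Lemma~\ref{hex} yields an index $i$ and a $\delta$-chain $z_0,\ldots,z_r$ in $Y^n$ whose $i$th coordinate starts at $a$ and ends at $b$, such that $F$ maps the closed $\delta$-ball about each $z_s$ into some $U_s\in\U_i$.

Since $F(z_{s+1})\in U_s\cap U_{s+1}$ and the members of $\U_i$ are pairwise disjoint, all the sets $U_s$ coincide. So $h_i$ maps the $\eps_i$-chain $g_i(z_0),\ldots,g_i(z_r)$ into $U_0$, a set of diameter at most $\eps_i$. As $g_i$ preserves the coordinate $y_i$, this contradicts $(*)$. \qed

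\section{Proof of Proposition \ref{P2}}

Let $q_1,q_2,\ldots$ be dense in $X$, and let $O_1,O_2,\ldots$ be a base of $X$. Let $G_{ij}$ be the open ball $B(q_j,\eps_i/2)$. For each fixed $i$, these balls cover $X$. Let $f_1,f_2,\ldots$ list the functions $x\mapsto l\cdot d(x,q_j)$, where $j,l\in\N$, with each function repeated infinitely often.

Identify a Cantor set $C\subset[1,2]$ with $\{0,1\}^{\N^3}$, so that each $t\in C$ has coordinates $t_{ijk}\in\{0,1\}$, and put
\[
U_{ij}(t)=G_{ij}\cap\bigcup\{O_k: t_{ijk}=1\}.
\]
The sets $\{(t,x):x\in U_{ij}(t)\}$ are open in $C\times X$. Moreover, every double sequence of open sets $U_{ij}\subset G_{ij}$ equals $(U_{ij}(t))_{i,j}$ for some $t\in C$.

Let $T$ be the set of all $t\in C$ such that, for each $i$, the sets $U_{i1}(t),U_{i2}(t),\ldots$ are pairwise disjoint. Define the diagonal sets
\[
P_{ij}=\{x\in f_i^{-1}(T): x\in U_{ij}(f_i(x))\}\subset G_{ij}.
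\]
For fixed $i$ they are pairwise disjoint and open in $f_i^{-1}(T)$. Lemma~\ref{ext}(a) gives an $\eps_i$-family $\V_i$ that covers $\bigcup_jP_{ij}$. Thus $K=X\setminus\bigcup_i\bigcup\V_i$ misses every $P_{ij}$.

Let $M\subset K$ be countable-dimensional, and let $f$ be one of the listed functions. We claim that \emph{$f$ omits some value $t\in[1,2]$ on $M$.} The set $N=\{i:f_i=f\}$ is infinite, so we can write $M=\bigcup_{i\in N}M_i$ with $\dim M_i\le0$. For $i\in N$, use Lemma~\ref{ext}(b) to cover $M_i$ by pairwise disjoint open sets $U_{ij}\subset G_{ij}$, $j\in\N$. For $i\notin N$, put $U_{ij}=\emptyset$. Choose $t\in C$ with $U_{ij}(t)=U_{ij}$ for all $i,j$. Then $t\in T$. If $x\in M$ and $f(x)=t$, then for some $i\in N$ and some $j$ we have
\[
x\in U_{ij}=U_{ij}(t)=U_{ij}(f_i(x)).
\]
So $x\in P_{ij}$, contrary to $x\in K$. This proves the claim.

For $f=l\cdot d(\cdot,q_j)$ and $t$ as in the claim, the set $\{x\in M:f(x)<t\}$ is clopen in $M$, contains $M\cap B(q_j,1/l)$, and is contained in $B(q_j,2/l)$. As $j$ and $l$ vary, these sets form a base of $M$. Hence $\dim M\le0$. \qed

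\section{Proof of the Theorem}

Take $\eps_1,\eps_2,\ldots$ from Proposition~\ref{P1}. Apply Proposition~\ref{P2} to the sequence $\eps_2,\eps_3,\ldots$ to obtain $\eps_i$-families $\V_i$, $i\ge2$, and the compactum $K$ of points that they leave uncovered.

If $\dim K\le0$, then Lemma~\ref{ext}(b) gives an $\eps_1$-family $\V_1$ covering $K$. Then $\V_1\cup\V_2\cup\cdots$ covers $X$, which is impossible. So $K$ has positive dimension. Every countable-dimensional subset of $K$ has dimension at most $0$, so by (C), $K$ has no one-dimensional subsets. \qed

\begin{remark}
The accompanying conclusions proved in \cite{PR} follow as well. By (A), $K$ may be replaced by a non-trivial continuum. The fact that $X$ is not countable-dimensional, which answers the question from \cite{DV}, needs only Proposition~\ref{P1} and Lemma~\ref{ext}(b).

Finally, if $h$ is an embedding, then $X$ is strongly infinite-dimensional \cite[Remark~3.3]{PR}. In this case each $h_i$ is injective, and the disjoint compact sets $A_i=h_i(\{y_i=a\})$ and $B_i=h_i(\{y_i=b\})$ form an explicit essential sequence of pairs. For otherwise there would be disjoint open sets $W_i\supset A_i$ and $W_i'\supset B_i$ such that the families $\U_i=\{W_i,W_i'\}$ together cover $X$. The colouring argument of Section~3 would then put $F(z_0)\in A_i$ and $F(z_r)\in B_i$ in the same member of $\U_i$ for some $i$, which is impossible.
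\end{remark}

\end{document}
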